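\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\EG}{\underline{E}G}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\ucd}{\underline{cd}}
\DeclareMathOperator{\ugd}{\underline{gd}}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Proper geometric dimension and the entropy of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
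We give upper bounds for the dimension of the classifying space for proper actions of a hyperbolic group which do not involve its finite subgroups. If $G$ acts geometrically with entropy $h$ on a $\delta$-hyperbolic space, then its Bredon dimension is at most $15(1+\delta h)^2$. If the space is CAT($-1$), then the Bredon dimension is at most $h+1$, and it therefore equals the virtual cohomological dimension as soon as $h<\vcd(G)$. This threshold is optimal: for all $n\ge 3$ and $\varepsilon>0$ we construct a CAT($-1$) group with virtual cohomological dimension $n-1$, Bredon dimension $n$ and entropy less than $n-1+\varepsilon$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\ugd(G)$ for the least dimension of a classifying space for proper actions $\EG$ of a group $G$, and $\ucd(G)$ for the corresponding Bredon cohomological dimension. The two numbers agree, except that one may have $\ucd(G)=2$ and $\ugd(G)=3$. For virtually torsion-free groups both are at least the virtual cohomological dimension $\vcd(G)$, and Brown \cite{Brown} asked whether $\ugd(G)=\vcd(G)$. Leary and Nucinkis \cite{LN} showed that the answer is no. Counterexamples with a cocompact $\EG$, some of them CAT($-1$), were found by Leary and Petrosyan \cite{LP}; further ones appear in \cite{PP}, and Degrijse and Souto \cite{DS} produced counterexamples among outer automorphism groups of hyperbolic groups.

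These examples leave the question of what does bound $\ucd(G)$ from above. The standard estimate, due to L\"uck \cite{Luck}, adds to $\vcd(G)$ the maximal length of a chain of finite subgroups. Whether the dependence on the finite subgroups can be removed is the issue behind the Kropholler--Mislin conjecture (see \cite{GN}), which predicts that a group acting properly on a finite dimensional contractible complex has a finite dimensional $\EG$.

For a virtually torsion-free hyperbolic group, $\vcd(G)-1$ is the topological dimension of the boundary \cite{BM}. Our goal is to show that the dependence on the finite subgroups disappears when topological dimension is replaced by Hausdorff dimension.

\begin{defi}
{\em Let $G$ act by isometries on a metric space $X$ and let $o\in X$. We call the action {\em proper} if the sets $G_R=\{g\in G\mid d(o,go)\le R\}$ are finite, and we define its {\em entropy} by
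$$h=\limsup_{R\to\infty}\frac1R\log|G_R|.$$
The space $X$ is {\em $\delta$-hyperbolic} if for all $x,y,z,w\in X$}
$$d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\,d(x,w)+d(y,z)\}+2\delta.$$
\end{defi}

Here is our main result. It applies to every hyperbolic group, virtually torsion-free or not.

\begin{thm}\label{main}
Let $G$ act properly by isometries, with a quasiconvex orbit and with entropy $h$, on a geodesic $\delta$-hyperbolic space. Then
$$\ucd(G)\le 15\,(1+\delta h)^2.$$
\end{thm}

For a non-elementary group, $\delta h$ is a universal multiple of the Hausdorff dimension of the limit set in a visual metric whose parameter is a fixed small multiple of $1/\delta$ \cite{Coo}. The bound depends on nothing else. In particular it involves neither the codiameter of the action nor the local geometry of the space, which govern the dimension of the Rips model \cite{MS}. Nor does it involve the finite subgroups, whose length is unbounded already among Fuchsian groups, where $\delta h$ is constant.

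In the presence of a curvature bound we obtain the exact constant.

\begin{thm}\label{cat}
If $G$ acts properly and cocompactly by isometries on a proper {\rm CAT($-1$)} space $X$, with entropy $h$, then $\ucd(G)\le h+1$.
\end{thm}

Equality holds for cocompact real hyperbolic lattices. When $G$ is non-elementary, $h$ is the Hausdorff dimension of $\partial X$ in the Bourdon metric \cite{Bou}. If $G$ is also virtually torsion-free, the two invariants in Brown's question are thus confined between the two dimensions of the boundary:
$$\dim\partial X+1=\vcd(G)\le\ucd(G)\le\Hdim\partial X+1.$$
Since $\ucd(G)$ is an integer, we get a positive answer to that question.

\begin{cor}\label{brown}
If the group in Theorem \ref{cat} is virtually torsion-free and $h<\vcd(G)$, then $\ucd(G)=\vcd(G)$. If moreover $\vcd(G)\ge3$, then $\ugd(G)=\vcd(G)$.\qed
\end{cor}

The threshold in the corollary cannot be raised by any positive amount, in any dimension in which counterexamples exist.

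\begin{thm}\label{sharp}
For all $n\ge3$ and $\varepsilon>0$ there is a virtually torsion-free group $G$ acting properly and cocompactly on a proper {\rm CAT($-1$)} space, with entropy $h$, such that
$$\vcd(G)=n-1,\qquad \ucd(G)=\ugd(G)=n,\qquad h<n-1+\varepsilon.$$
\end{thm}

\begin{rem}
We do not decide whether $\ucd(G)$ is bounded by a function of $\vcd(G)$, even for hyperbolic groups, and the Kropholler--Mislin conjecture remains open. Our bounds use an action of $G$ itself. We do not know whether an action of a finite index subgroup would suffice; this would yield a criterion for dimension rigidity in the sense of \cite{DS}. We also do not know whether the square in Theorem \ref{main} is needed.
\end{rem}

The model for Theorem \ref{cat} is the theorem of Kapovich \cite{Kap} that the virtual homological dimension of a virtually torsion-free Kleinian group, relative to its cusps, exceeds the critical exponent by at most one. The idea of iterating the volume contracting natural map of Besson, Courtois and Gallot \cite{BCG} is taken from there. Connell, McReynolds and Wang \cite{CMW} obtained bounds of this kind for torsion-free groups acting on Hadamard manifolds by means of a natural flow, and for manifolds Theorem \ref{cat} is an equivariant form of those results. The examples above show that a bound for $\vcd(G)$ does not in itself bound $\ucd(G)$ by the same number. Moreover, in the setting of Theorem \ref{main} there is no natural map to the space, which carries no information below the scale $\delta$.

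Our strategy is to abandon the space and work with functions $\varphi\colon G\to\R$, thought of as logarithms of weights on an orbit. We show in Section \ref{sec:criterion} that $\ucd(G)<n$ whenever a suitable affine space of such functions has an equivariant self-map that shrinks volumes in all dimensions $n$ and above. For Theorem \ref{main} the map is
$$\varphi\ \longmapsto\ -s\log\sum_{y\in G}e^{a\,d(\cdot\,o,\,yo)+\varphi(y)}$$
for suitable constants $a$ and $s$. Its derivative is $-s$ times a Markov operator, and the four-point inequality says that this operator has bounded density with respect to its stationary measure. That alone forces volumes of large dimension to shrink. Both upper bounds are proved in Section \ref{sec:bounds}. In Section \ref{sec:examples} we prove Theorem \ref{sharp} by gluing copies of a large hyperbolic manifold with corners along an acyclic complex.

\section{Tools}\label{sec:tools}

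\subsection{Bredon dimension}
A model for $\EG$ is a $G$-CW-complex with finite stabilizers in which every finite subgroup has contractible fixed set. Every $G$-CW-complex with finite stabilizers admits a $G$-map to $\EG$, unique up to $G$-homotopy. The number $\ucd(G)$ is the largest degree in which the Bredon cohomology of $\EG$ is non-zero for some coefficient system, and $\ucd(G)\le\ugd(G)\le\max\{3,\ucd(G)\}$ by \cite{LM}.

We detect upper bounds as follows. Suppose that $\EG$ admits a $G$-map to a $k$-dimensional $G$-CW-complex with finite stabilizers. Then the identity of $\EG$ factors up to $G$-homotopy through that complex, and so $\ucd(G)\le k$.

For lower bounds, let $X$ be a cocompact model for $\EG$ and let $X_\sing$ be the set of points with non-trivial stabilizer. By \cite[Theorem 1.1]{DMP},
\begin{equation}\label{dmp}
H^n_c(X,X_\sing)\ne0\quad\Longrightarrow\quad\ucd(G)\ge n.
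\end{equation}
If $G$ is virtually torsion-free, then $\vcd(G)$ is the largest $j$ with $H^j_c(X)\ne0$; see \cite[VIII.7.6]{BrownBook}.

\subsection{Volumes in $\ell^\infty$}
Let $G$ be countable. For a bounded family $v=(v_g)_{g\in G}$ of vectors in $\R^n$ put
$$J(v)=\sup_\pi\ \det\Big(\sum_g\pi(g)\,v_gv_g^{\,t}\Big)^{1/2},$$
the supremum being over all probability measures $\pi$ on $G$. Applying a matrix $M$ to all the $v_g$ multiplies $J(v)$ by $|\det M|$.

\begin{lem}\label{linear}
\begin{itemize}
\item[(a)] $|\det(v_{g_1},\dots,v_{g_n})|\le n^{n/2}J(v)$ for all $g_1,\dots,g_n\in G$.
\item[(b)] If $q$ is a symmetric matrix with $(v_g\cdot w)^2\le w^tqw$ for all $g\in G$ and $w\in\R^n$, then $J(v)\le n^{-n/2}(\det q)^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
For (a) we may assume that the $g_i$ are distinct, and we take $\pi$ to be uniform on them. In (b) the matrix $q$ is positive semidefinite. If it is singular, then the $v_g$ lie in a hyperplane and $J(v)=0$. Otherwise we change coordinates so that $q$ is the identity. Then $|v_g|\le1$, so each matrix in the definition of $J(v)$ has trace at most $1$ and hence determinant at most $n^{-n}$.
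\end{proof}

By a {\em space of potentials} we mean a set $\A=\varphi_0+\ell^\infty(G)$ of functions $G\to\R$ which is invariant under left translation. With the metric $\|\varphi-\varphi'\|_\infty$ it is an affine space on which $G$ acts by affine isometries. If $U\subset\R^n$ is open and $\psi\colon U\to\A$ is Lipschitz, then by Rademacher's theorem the countably many coordinates $\psi_g\colon U\to\R$ are all differentiable at almost every point $t$. At such a point we set
$$J\psi(t)=J\big((\nabla\psi_g(t))_{g\in G}\big).$$
The map $\psi$ need not be differentiable in norm. The following substitute for the chain rule is a standard consequence of metric differentiation \cite{AK}, and we include the argument.

\begin{lem}\label{chain}
If $F_1,\dots,F_n\colon\A\to\R$ are $L$-Lipschitz, then almost everywhere
$$|\det(\nabla(F_1\circ\psi),\dots,\nabla(F_n\circ\psi))|\le L^nn^{n/2}J\psi.$$
\end{lem}

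\begin{proof}
Fix $w\in\R^n$ and let $N_w(t)=\sup_g|\nabla\psi_g(t)\cdot w|$. Integrating each coordinate along almost every line parallel to $w$ gives
$$\|\psi(t+\eta w)-\psi(t)\|_\infty\le\int_0^\eta N_w(t+\tau w)\,d\tau$$
for small $\eta>0$. By Lebesgue's differentiation theorem on these lines, $|\nabla(F_i\circ\psi)\cdot w|\le LN_w$ almost everywhere. Using a countable dense set of vectors, we see that at almost every point this holds for all $w$. At such a point $\nabla(F_i\circ\psi)$ lies in the closed convex hull of the vectors $\pm L\nabla\psi_g$. The claim follows from Lemma \ref{linear}(a) and the multilinearity of the determinant.
\end{proof}

\section{A criterion for small Bredon dimension}\label{sec:criterion}

In this section $d$ is a left-invariant pseudo-metric on $G$ with finite balls and $\A$ is a space of potentials. We prove the following.

\begin{prop}\label{criterion}
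Let $\rho\ge0$ and assume that the following two conditions hold.
\begin{itemize}
\item[(i)] There are constants $c,R\ge0$ and an equivariant assignment of a function $f_\varphi\colon G\to\R$ to each $\varphi\in\A$, Lipschitz for the supremum distance, such that $f_\varphi$ takes a value at most $R$ and
$$f_\varphi(x)+f_\varphi(y)\ge d(x,y)-c\qquad\text{for all }x,y\in G.$$
\item[(ii)] There is an equivariant Lipschitz map $T\colon\A\to\A$ with the following property. For every integer $n>\rho$ there is $\lambda<1$ such that $J(T\circ\psi)\le\lambda J\psi$ almost everywhere, for all Lipschitz maps $\psi$ from open subsets of $\R^n$ to $\A$.
\end{itemize}
Then $\ucd(G)\le\rho$.
\end{prop}

We give simplicial complexes the $\ell^1$-metric on barycentric coordinates. A map between two such complexes which is $L$-Lipschitz on every simplex is globally Lipschitz. Indeed, all distances are at most $2$. If $\|x-y\|_1<2$, then the normalization $z$ of the coordinatewise minimum of $x$ and $y$ shares a simplex with each of the two points, and is within $\|x-y\|_1$ of both.

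\begin{proof}[Proof of Proposition \ref{criterion}]
Put $b_\varphi(x)=\max\{R+1-f_\varphi(x),0\}$. By (i), the function $b_\varphi$ has $\ell^1$-norm at least $1$ and its support has diameter at most $2R+2+c$. The supports therefore have uniformly bounded cardinality, and $\varphi\mapsto b_\varphi/\|b_\varphi\|_1$ is an equivariant Lipschitz map from $\A$ to the Rips complex of $(G,d)$ with parameter $2R+2+c$. Let $E$ be the barycentric subdivision of this complex. It is a locally finite $G$-CW-complex with finitely many orbits of simplices, and the stabilizer of each simplex is finite and fixes it pointwise. We have obtained an equivariant Lipschitz map $\A\to E$.

Every finite subgroup has a non-empty convex fixed set in $\A$, by averaging. Hence there is a $G$-map $\EG\to\A$, and also a $G$-map $\iota\colon E\to\A$ which is affine on each simplex. It is now enough to prove the following claim.
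\begin{quote}
If $n>\rho$ and there is an equivariant Lipschitz map $r\colon\A\to E^{(n)}$ to the $n$-skeleton, then there is one to $E^{(n-1)}$.
\end{quote}
For then descending induction gives a $G$-map $\EG\to\A\to E^{(\lfloor\rho\rfloor)}$.

To prove the claim consider, for $j\ge1$, the equivariant Lipschitz map
$$\Phi=r\circ T^j\circ\iota\colon E^{(n)}\to E^{(n)}.$$
Measure volume in $n$-simplices by barycentric coordinates, and let $\sigma_1,\dots,\sigma_p$ represent the orbits of open $n$-simplices. The restrictions of $\iota$ to the $\sigma_i$ are affine, so (ii) gives $J(T^j\circ\iota)\le C\lambda^j$ almost everywhere on $\sigma_i$. Here and below the constants do not depend on $j$. For an open $n$-simplex $\tau$, apply Lemma \ref{chain} to $n$ of the barycentric coordinates of $r$ at the vertices of $\tau$. The area formula \cite[3.2.3]{Fed} yields
$$\vol(\Phi(\sigma_i)\cap\tau)\le C'\lambda^j\vol(\sigma_i\cap\Phi^{-1}(\tau)).$$
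The sets on the right are disjoint as $\tau$ varies. Simplices of lower dimension have images of volume zero. By equivariance, each $\tau$ therefore satisfies
$$\vol\big(\Phi(E^{(n)})\cap\tau\big)\le|G_\tau|\sum_{i=1}^p\sum_{\tau'\in G\tau}\vol(\Phi(\sigma_i)\cap\tau')\le C''\lambda^j.$$

Fix $j$ so large that $\Phi(E^{(n)})$ contains no open $n$-simplex. This image is the orbit of a compact set, so it is closed. We can thus choose, equivariantly, a small homothetic copy of each $n$-simplex in its interior which is disjoint from the image. Let $P\colon E^{(n)}\to E^{(n)}$ dilate each small copy onto its simplex and project the rest of the simplex radially to the boundary. Since stabilizers fix simplices pointwise and there are finitely many orbits, $P$ is equivariant and Lipschitz. Then $P\circ\Phi\circ r$ maps $\A$ to $E^{(n-1)}$, as required.
\end{proof}

\section{The upper bounds}\label{sec:bounds}

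Fix a base point $o\in X$, with quasiconvex orbit in the case of Theorem \ref{main}, and write $d(x,y)=d(xo,yo)$ for $x,y\in G$. We may assume that $h<\infty$. The series $\sum_ge^{-t\,d(1,g)}$ then converges for all $t>h$.

\subsection{Proof of Theorem \ref{main}}
We show that for every $a>0$
\begin{equation}\label{precise}
\ucd(G)\le 2e^{2a\delta}\,(1+h/a)^2.
\end{equation}
The theorem follows by taking $a=1/\delta$, since $2e^2<15$, or by letting $a\to\infty$ if $\delta=0$.

Put $k(x,y)=e^{a\,d(x,y)}$ and $\kappa=e^{2a\delta}$. Exponentiating the four-point inequality gives
\begin{equation}\label{ptolemy}
k(x,y)k(z,w)\le\kappa\big(k(x,z)k(y,w)+k(x,w)k(y,z)\big).
\end{equation}
Fix $s>1+h/a$ and let $\A=-sa\,d(1,\cdot)+\ell^\infty(G)$, which is a space of potentials. To $\varphi\in\A$ we associate
$$m=e^\varphi,\qquad u(x)=\sum_yk(x,y)m(y),\qquad Z=\sum_xu(x)m(x).$$
Since $(s-1)a>h$, the sum $u(1)$ is finite. The triangle inequality gives $m(1)k(1,x)\le u(x)\le u(1)k(1,x)$. Hence $Z$ is finite as well, and
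$$T\varphi=-s\log u$$
lies in $\A$. The map $T$ is equivariant and $s$-Lipschitz.

Now introduce a probability measure and a kernel on $G$ by
$$\pi(y)=\frac{u(y)m(y)}{Z},\qquad K(x,y)=\frac{Z\,k(x,y)}{u(x)u(y)}.$$
Multiplying \eqref{ptolemy} by $m(z)m(w)$ and summing over $z$ and $w$ gives $Zk(x,y)\le2\kappa\,u(x)u(y)$. Together with the definition of $u$, this says that
\begin{equation}\label{markov}
0<K(x,y)\le2\kappa\qquad\text{and}\qquad\sum_yK(x,y)\pi(y)=1.
\end{equation}
We verify the hypotheses of Proposition \ref{criterion} with $\rho=2\kappa s^2$.

\medskip
\noindent{\em Condition} (i). Let $f=f_\varphi=\frac1a\big(\log u-\frac12\log Z\big)$ and $c=\frac1a\log(2\kappa)$. This assignment is equivariant and $(2/a)$-Lipschitz, and
$$K(x,y)=e^{a(d(x,y)-f(x)-f(y))}.$$
By \eqref{markov} we have $f(x)+f(y)\ge d(x,y)-c$ for all $x,y$, and in particular $f\ge-c/2$. Again by \eqref{markov}, $K$ takes a value at least $1$, so we can fix $x,y$ with
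$$f(x)+f(y)\le d(x,y).$$
Multiply \eqref{ptolemy} by $m(w)$ and sum over $w$ alone. We get
$$k(x,y)u(z)\le\kappa\big(k(x,z)u(y)+k(y,z)u(x)\big),$$
and hence, for all $z\in G$,
\begin{equation}\label{centre}
f(z)\le c+\max\{d(x,z)+f(y),\,d(y,z)+f(x)\}-d(x,y).
\end{equation}
Let $t$ be the point of the interval $[0,d(x,y)]$ closest to $f(x)$. Since $-c/2\le f(x)\le d(x,y)+c/2$, we have $|t-f(x)|\le c/2$. Let $D$ be a quasiconvexity constant for the orbit, and choose $z\in G$ such that $zo$ is within $D$ of the point at distance $t$ from $xo$ on a geodesic from $xo$ to $yo$. Then
\begin{align*}
d(x,z)+f(y)-d(x,y)&\le D+t-f(x),\\
d(y,z)+f(x)-d(x,y)&\le D+f(x)-t.
\end{align*}
So \eqref{centre} gives $f(z)\le D+3c/2$, a bound independent of $\varphi$.

\medskip
\noindent{\em Condition} (ii). Let $\psi\colon U\to\A$ be Lipschitz, with $U\subset\R^n$ open. Consider a point $t$ at which all coordinates of $\psi$ and of $T\circ\psi$ are differentiable. Put $v_y=\nabla\psi_y(t)$, and form $\pi$ and $K$ from $\varphi=\psi(t)$. The difference quotients of the $\psi_y$ are uniformly bounded, so we may differentiate the series $u(x)$ term by term. This gives
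$$\nabla(T\circ\psi)_x(t)=-s\,\ell_x,\qquad\text{where }\ \ell_x=\sum_yK(x,y)\pi(y)\,v_y.$$
Let $q=\sum_y\pi(y)v_yv_y^{\,t}$. By Jensen's inequality and \eqref{markov},
$$(\ell_x\cdot w)^2\le\sum_yK(x,y)\pi(y)(v_y\cdot w)^2\le2\kappa\,w^tqw$$
for all $x\in G$ and $w\in\R^n$. Since $(\det q)^{1/2}\le J\psi(t)$, Lemma \ref{linear}(b) yields
$$J(T\circ\psi)(t)\le\Big(\frac{2\kappa s^2}{n}\Big)^{n/2}J\psi(t).$$
The factor is less than $1$ when $n>2\kappa s^2$.

Proposition \ref{criterion} now gives $\ucd(G)\le2\kappa s^2$. Letting $s$ decrease to $1+h/a$ proves \eqref{precise}.\qed

\subsection{Proof of Theorem \ref{cat}}
Fix $s>h+1$ and let $\A=-s\,d(1,\cdot)+\ell^\infty(G)$. For $p\in X$ and $\varphi\in\A$ put
$$c_g(p)=\cosh d(p,go),\qquad B_\varphi(p)=\sum_ge^{\varphi(g)}c_g(p).$$
The series converges locally uniformly to a proper continuous function, which attains its minimum at some point $p$. Let $\gamma\colon[0,L]\to X$ be a geodesic from $p$ to another point $p'$. Comparison with the hyperbolic plane gives
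$$\sinh(L)\,c_g(\gamma(t))\le\sinh(L-t)\,c_g(p)+\sinh(t)\,c_g(p').$$
Sum over $g$ with weights $e^{\varphi(g)}$, use $B_\varphi(p)\le B_\varphi(\gamma(t))$, and let $t\to0$. We obtain
\begin{equation}\label{convex}
B_\varphi(p')\ge\cosh d(p,p')\,B_\varphi(p).
\end{equation}
The minimum point $p=p(\varphi)$ is therefore unique and depends equivariantly on $\varphi$.

We next compare $p=p(\varphi)$ with $p'=p(\varphi')$. Define
$$\pi(g)=\frac{e^{\varphi(g)}c_g(p)}{B_\varphi(p)},\qquad\alpha=\varphi'-\varphi,\qquad\beta(g)=\log\frac{c_g(p')}{c_g(p)},$$
and note that $\|\beta\|_\infty\le d(p,p')$. Let $\Theta(\sigma,\tau)=\log\sum_g\pi(g)e^{\sigma\alpha(g)+\tau\beta(g)}$. The mixed second derivative of $\Theta$ is the covariance of $\alpha$ and $\beta$ for the probability measure $\pi_{\sigma,\tau}$ proportional to $\pi e^{\sigma\alpha+\tau\beta}$. Applying \eqref{convex} to both $\varphi$ and $\varphi'$ gives
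\begin{equation}\label{monotone}
\begin{split}
2\log\cosh d(p,p')&\le\log\frac{B_\varphi(p')B_{\varphi'}(p)}{B_\varphi(p)B_{\varphi'}(p')}=\Theta(0,1)+\Theta(1,0)-\Theta(1,1)\\
&=-\int_0^1\!\!\int_0^1\Cov_{\pi_{\sigma,\tau}}(\alpha,\beta)\,d\sigma\,d\tau.
\end{split}
\end{equation}
The right side is at most $\|\alpha\|_\infty d(p,p')$, while $2\log\cosh t\ge\frac12\min\{t,t^2\}$ for $t\ge0$. It follows that $d(p,p')\le2\|\alpha\|_\infty$ whenever $\|\alpha\|_\infty<1/2$. As $\A$ is convex, the map $\varphi\mapsto p(\varphi)$ is $2$-Lipschitz.

The action being cocompact, condition (i) of Proposition \ref{criterion} holds for $f_\varphi(g)=d(p(\varphi),go)$. For condition (ii) we take
$$(T\varphi)(g)=-s\log c_g(p(\varphi)),$$
which defines an equivariant Lipschitz map $\A\to\A$. Let $\psi\colon U\to\A$ be Lipschitz, and let $t$ be a point at which all coordinates of $\psi$ and of $T\circ\psi$ are differentiable. Write their gradients at $t$ as $v_g$ and $-s\ell_g$ respectively. Let $\pi$ be the measure associated with $\varphi=\psi(t)$, and put
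$$\bar\ell=\sum_g\pi(g)\ell_g,\qquad M=-\sum_g\pi(g)\,v_g(\ell_g-\bar\ell)^t,\qquad q=\tfrac12(M+M^t).$$

Apply \eqref{monotone} with $\varphi'=\psi(t+\eta w)$, divide by $\eta^2$, and let $\eta\to0$. The functions $\alpha/\eta$ and $\beta/\eta$ are uniformly bounded and converge pointwise to $v_g\cdot w$ and $\ell_g\cdot w$. The measures $\pi_{\sigma,\tau}$ converge to $\pi$ in total variation, uniformly in $\sigma$ and $\tau$. Since $2\log\cosh r=r^2+O(r^4)$, we find that for every $g$
$$(\ell_g\cdot w)^2\le\limsup_{\eta\to0}\frac{d(p,p')^2}{\eta^2}\le w^tqw.$$
Thus $J(\ell)^2\le n^{-n}\det q$ by Lemma \ref{linear}(b).

Suppose that $J(\ell)\ne0$, so that $q$ is positive definite. A matrix of the form identity plus skew-symmetric has determinant at least $1$, and hence $\det q\le\det M$. The Cauchy--Schwarz inequality for Gram determinants gives
$$(\det M)^2\le\det\Big(\sum_g\pi(g)v_gv_g^{\,t}\Big)\det\Big(\sum_g\pi(g)(\ell_g-\bar\ell)(\ell_g-\bar\ell)^t\Big)\le J(v)^2J(\ell)^2.$$
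Altogether $J(\ell)\le n^{-n}J(v)$, which is also true if $J(\ell)=0$. In other words,
$$J(T\circ\psi)(t)\le(s/n)^n\,J\psi(t).$$
Proposition \ref{criterion} gives $\ucd(G)\le s$, and we let $s$ decrease to $h+1$.\qed

\section{Construction of groups at the threshold}\label{sec:examples}

This section is devoted to Theorem \ref{sharp}. As in \cite{LP}, the gap between the two dimensions comes from a finite group acting on an acyclic complex. To control the entropy we use hyperbolic pieces of the kind introduced by Charney and Davis \cite{CD}, with widely separated faces as in Ontaneda's work \cite{Ont}. Fix $n\ge3$ and $R>1$. We refer to the elements of $\{1,\dots,n\}$ as colours.

\subsection{The piece}
Realize $\HH^n$ by the quadratic form $-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2$, with standard basis $e_0,\dots,e_n$. The matrices over $\Z[\sqrt2]$ preserving $\HH^n$ form a cocompact lattice. Let $\Lambda$ be its principal congruence subgroup of level $N\ge3$, which is torsion-free. The hyperplanes $\gamma e_i^\perp$ with $\gamma\in\Lambda$ and $1\le i\le n$ will be called {\em walls} of colour $i$. They form a locally finite family.

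\begin{lem}\label{walls}
If $N$ is large, then each wall has only one colour, and two distinct walls either have different colours and meet orthogonally, or are at distance greater than $2R$.
\end{lem}

\begin{proof}
Let $b=\langle\gamma e_i,e_j\rangle$, so that $b\equiv\delta_{ij}$ modulo $N$. The Galois conjugate form is positive definite, so the conjugate $b'$ of $b$ satisfies $|b'|\le1$. If $b\ne\delta_{ij}$, then $|b-\delta_{ij}|\,|b'-\delta_{ij}|\ge N^2$ and hence $|b|\ge N^2/2-1$. In this case the two hyperplanes are at distance $\cosh^{-1}|b|$, which exceeds $2R$ for large $N$. If $i\ne j$ and $b=0$, they meet orthogonally. If $i=j$ and $b=1$, then $b'=1$, which forces $\gamma e_i=e_i$.
\end{proof}

Fix such an $N$. The walls $e_1^\perp,\dots,e_n^\perp$ meet in a point $o$. Let $\Omega$ be the closure of a complementary component of the walls, chosen so that $o\in\Omega$. It is a right-angled convex polyhedron. Its stabilizer $\Lambda_\Omega$ in $\Lambda$ preserves colours and acts on it freely and cocompactly. For $x\in\Omega$ let $S(x)$ be the set of colours of the walls through $x$.

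\subsection{The gluing pattern}
Let $L_0$ be the barycentric subdivision of the $2$-skeleton of the Poincar\'e dodecahedral space. This skeleton is acyclic. It is obtained from the complete graph on five vertices by attaching six pentagons along an $A_5$-orbit of $5$-cycles (see \cite{OS}). The group $A_5$ permutes the sixty triangles of $L_0$ simply transitively. Define
$$L=L_0*\underbrace{S^0*\dots*S^0}_{n-3},\qquad Q=A_5\times(\Z/2)^{n-3}.$$
Then $L$ is a pure acyclic flag complex of dimension $n-1$. Give the centres of pentagons colour $1$, the midpoints of edges colour $2$, the five original vertices colour $3$, and each copy of $S^0$ one of the remaining colours. The group $Q$ preserves colours and acts simply transitively on the set $\mathcal C$ of top simplices. Every face of codimension one lies in at least two top simplices. Consequently every proper face of a top simplex has non-trivial stabilizer.

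For $c\in\mathcal C$ and a set $S$ of colours, let $c^S$ be the face of $c$ spanned by the vertices whose colour is not in $S$. Put
$$Y=(\Omega\times\mathcal C)/\!\sim,\qquad\text{where }(x,c)\sim(x,c')\text{ if and only if }c^{S(x)}=c'^{\,S(x)}.$$
This is a connected piecewise hyperbolic space, since all copies of $\Omega$ share the point over $o$. The group $\Lambda_\Omega\times Q$ acts on it, and $M=Y/\Lambda_\Omega$ is compact.

At the point $[x,c]$, with $S=S(x)$, the space of directions is the spherical join of a round sphere of dimension $n-|S|-1$ with the link $\lk_L(c^S)$ in its all-right metric. This link is flag, so $Y$ and $M$ are locally CAT($-1$) by \cite[II.3.14, II.3.15 and II.5.18]{BH}. Let $X$ be their common universal cover, and let $G$ be the group of all lifts to $X$ of the elements of $Q$ acting on $M$. Then $G$ acts properly and cocompactly on the proper CAT($-1$) space $X$, and contains the torsion-free group $\pi_1(M)$ with finite index. A triangulation of the manifold with corners $\Omega/\Lambda_\Omega$ makes $X$ an $n$-dimensional cocompact model for $\EG$. We call the lifts to $X$ of the copies of $\Omega$ {\em pieces}.

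\begin{lem}\label{dimensions}
We have $\ucd(G)=\ugd(G)=n$ and $\vcd(G)=n-1$.
\end{lem}

\begin{proof}
The stabilizer in $G$ of a point of $X$ is isomorphic to the stabilizer in $Q$ of its image in $M$. For a point over $[x,c]$ this is the stabilizer of $c^{S(x)}$. Hence $X\setminus X_\sing$ is the disjoint union of the interiors of the pieces, and $H^n_c(X,X_\sing)$ is free abelian with one generator for each piece. By \eqref{dmp} we get $\ucd(G)=\ugd(G)=n$.

These generators span $H^n_c(X)$, because $\dim X_\sing=n-1$. Each piece contains a point over $o$, and a small open ball $B$ about this point is an open cone on $L$. The generator of the piece can be represented with support in $B$. But $H^n_c(B)\cong\widetilde H^{n-1}(L)=0$. Thus $H^n_c(X)=0$ and $\vcd(G)\le n-1$.

Finally, let $v$ be a vertex of $L$ of colour $1$. Its link is the join of a decagon with $n-3$ copies of $S^0$, so it is a PL sphere of dimension $n-2$. Let $\Sigma\subset M$ be the image of the set of points $[x,c]$ with $1\in S(x)$ and $v\in c$. At such a point the directions tangent to $\Sigma$ form the join of the round sphere above with $\lk_L(c^S\cup\{v\})$. The latter is a sphere of dimension $|S|-2$ and a full subcomplex of $\lk_L(c^S)$. So $\Sigma$ is a closed $(n-1)$-manifold, locally convex in $M$. Its components are aspherical and $\pi_1$-injective \cite[II.4.14]{BH}, whence $\vcd(G)\ge n-1$.
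\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
By Lemma \ref{dimensions}, it only remains to bound the entropy. We first show that every ball of radius $R$ in $X$ is covered by at most $Ce^{(n-1)R}$ balls of radius $1$, where $C$ depends only on $n$.

Let $\theta\colon X\to\Omega$ be the natural $1$-Lipschitz projection. Given $z\in X$, let $U$ be the intersection of $\Omega$ with the closed ball of radius $R$ about $\theta(z)$. By Lemma \ref{walls}, the walls $W_1,\dots,W_k$ which meet $U$ are pairwise orthogonal.

We claim that they have a common point in $\Omega$. The nearest point projection to $W_i$ preserves every wall orthogonal to $W_i$, as well as its two sides. Any wall disjoint from $W_i$ has $W_i$ and $\Omega$ on the same side, since $W_i$ meets $\Omega$. The projection therefore maps $\Omega$ to itself. Projecting a point of $\Omega$ successively to $W_1,\dots,W_k$ produces a point $x_0\in\Omega\cap W_1\cap\dots\cap W_k$.

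Contract $U$ to $x_0$ along geodesics in $\Omega$. A point lying on some $W_i$ stays on it, so the contraction respects the relation $\sim$. It thus deforms the inclusion of $Y_U=(U\times\mathcal C)/\!\sim$ in $Y$ to a map with finite image. It follows that each component of $Y_U$ lifts homeomorphically to $X$. The ball of radius $R$ about $z$ is connected and lies in $\theta^{-1}(U)$, so it is contained in at most $|Q|$ copies of $U$. Each of these is a convex subset of a ball of radius $R$ in $\HH^n$, and is therefore covered by a constant times $e^{(n-1)R}$ unit balls centred in it. As $Q$ depends only on $n$, this gives the required estimate.

Since $X$ is geodesic, induction on $j$ shows that a ball of radius $1+j(R-1)$ is covered by $(Ce^{(n-1)R})^j$ unit balls. The number of elements of $G$ taking a given base point into any one unit ball is uniformly bounded. Hence
$$h\le\frac{(n-1)R+\log C}{R-1}.$$
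The constant $C$ does not depend on $R$, so the right side is less than $n-1+\varepsilon$ once $R$ is large.\qed

\end{document}
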